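# A short proof of the classification of finite-growth type Q Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sherman and Silberberg introduced type Q Kac–Moody algebras and classified those of finite growth. We derive the classification from one identity between linear forms on the odd part of the Cartan subalgebra. The proof also corrects the list: two of the three X-coupled candidates are not integrable, and a family of twisted loop algebras of $\mathfrak{psl}(n|n)$ must be added.

## 1. Introduction

### 1.1. Definitions

We work over $\mathbb C$ and follow [SS]. A *Cartan datum* consists of:

- a finite-dimensional Lie superalgebra $\mathfrak h=\mathfrak t\oplus V$, with central even part $\mathfrak t$ and odd part $V$;
- linearly independent weights $\alpha_1,\dots,\alpha_n\in\mathfrak t^*$, and irreducible $\mathfrak h$-modules $\mathfrak g_{\pm\alpha_i}$ of weights $\pm\alpha_i$;
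- nonzero equivariant brackets $\mathfrak g_{\alpha_i}\otimes\mathfrak g_{-\alpha_i}\to\mathfrak h$, whose images we call $\mathfrak h_i$.

Take the Lie superalgebra generated by these data, with $[\mathfrak g_{\alpha_i},\mathfrak g_{-\alpha_j}]=0$ for $i\ne j$. Let $\mathfrak g$ be its quotient by the largest ideal meeting $\mathfrak h$ trivially, and grade $\mathfrak g=\bigoplus\mathfrak g_k$ by height.

This is Kac's construction [K2, §1.2]. The *local part* $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ is the given datum. The algebra $\mathfrak g$ is *minimal*, meaning that it is generated by its local part and

**(M)** for $k\ge2$, no nonzero element of $\mathfrak g_{\pm k}$ commutes with $\mathfrak g_{\mp1}$.

It has *finite growth* if $\dim\mathfrak g_k$ is polynomially bounded. It is a *type Q Kac–Moody* (QKM) algebra if:

- **(KM1)** $(\operatorname{ad}\mathfrak g_\alpha)^N\mathfrak g_\beta=0$ for $\alpha,\beta\in\{\pm\alpha_1,\dots,\pm\alpha_n\}$ and large $N$;
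- **(KM2)** $[\mathfrak h_i,\mathfrak g_{\alpha_j}]=0$ implies $[\mathfrak h_j,\mathfrak g_{\alpha_i}]=0$;
- **(KM3)** each form $\alpha_i([\cdot,\cdot])$ on $V$ has rank $2$;
- **(KM4)** $\mathfrak g_{-\alpha_i}$ is the twist of $\mathfrak g_{\alpha_i}$ by the automorphism that is $-1$ on $\mathfrak t$ and $-\sqrt{-1}$ on $V$;
- **(KM5)** $\mathfrak h_i\not\subseteq\sum_{j\ne i}\mathfrak h_j$.

In §2 we choose bases $e_i,E_i$ of $\mathfrak g_{\alpha_i}$ and $f_i,F_i$ of $\mathfrak g_{-\alpha_i}$. With $h_i=[e_i,f_i]$ and $H_i=[E_i,f_i]$, put
$$a_{ij}=\alpha_j(h_i),\qquad [H_i,e_j]=x_{ij}E_j,\qquad [H_i,E_j]=y_{ij}e_j .$$
The Cartan matrix is $A=(a_{ij})$. The Dynkin diagram joins $i\neq j$ when $a_{ij}\ne0$, and $\mathfrak g$ is *indecomposable* if the diagram is connected. An edge is *X-coupled* if $x_{ij}=x_{ji}=0$, *Y-coupled* if $y_{ij}=y_{ji}=0$, and *uncoupled* otherwise.

As in [SS], algebras are identified up to extensions and derivations in $\mathfrak h$. Precisely, let $J(\mathfrak g)$ be the ideal $\{z\in\mathfrak g_0:[z,\mathfrak g_{\pm1}]=0\}$. We say that $\mathfrak g$ is *modelled on* $\mathfrak m$ if there is an embedding $\mathfrak g/J(\mathfrak g)\to\mathfrak m/J(\mathfrak m)$ that is bijective on all root spaces.

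### 1.2. The known result

The classification is Theorems 1.1–1.4 of [SS], in the numbering of the arXiv version. It states that in an indecomposable QKM algebra of finite growth all edges are of the same kind, and it describes the three classes:

- Y-coupled algebras come from the Takiff construction.
- X-coupled algebras have Gelfand–Kirillov dimension $1$ and one of three diagrams on two vertices.
- Uncoupled algebras of finite growth give $\mathfrak q(n+1)$, an affinization of $\mathfrak q(n)$, or one of two algebras $\mathfrak q^\pm_{(2,2)}$.

The proof in [SS] is the only one I know. It treats pairs of roots type by type, and then four configurations of three or four roots. To identify the algebras of type $A$ and their affinizations, it relies on computations in a separate work, cited there as [Si].

### 1.3. What is proved here

Let $L_n^+$ be the loop algebra of $\mathfrak{psq}(n)$. Let $L_n^-$ be the loop algebra of $\mathfrak{psl}(n|n)$ twisted by the involution that exchanges the two halves of $\mathbb C^{n|n}$. In both cases we adjoin derivations of height zero, as specified in §4.2.

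**Theorem.** *Let $\mathfrak g$ be an indecomposable QKM algebra. If $\mathfrak g$ has finite growth, then its edges are all Y-coupled, all X-coupled, or all uncoupled. Moreover:*

**(Y)** *If all edges are Y-coupled, then $\mathfrak g$ is modelled on the Takiff superalgebra $T\mathfrak s$. Here $\mathfrak s$ is the contragredient superalgebra with matrix $A$ and the parities of the $e_i$. In particular, $\mathfrak g$ has finite growth if and only if $\mathfrak s$ does.*

**(X)** *If some edge is X-coupled, then $A$ has type $A_1^{(1)}$ and $\mathfrak g$ is modelled on $L_2^-$.*

**(U)** *If $n\ge2$, all edges are uncoupled, and $\mathfrak g$ has finite growth, then it appears in this table.*

| Type of $A$ | Model |
|---|---|
| $A_n$ | $\mathfrak q(n+1)$ |
| $A_{n-1}^{(1)}$, $n\ge3$ | $L_n^+$ or $L_n^-$ |
| $A_1^{(1)}$ | $\mathfrak q^+_{(2,2)}$ or $\mathfrak q^-_{(2,2)}$ |

*Every case in (X) and (U) occurs. Type $A_n$ is finite-dimensional, and the other cases have Gelfand–Kirillov dimension $1$.*

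Parts (Y) and (X) assume nothing about growth. The statement differs from [SS] in two places.

1. The X-coupled diagrams labelled $(-4,-1)$ and $(-2,-1)$ in [SS, Theorem 1.2] do not occur, because they violate (KM1).
2. The family $L_n^-$, $n\ge3$, is missing from [SS, Theorems 1.4 and 11.2]. The normalization in [SS, §11.2] is not always possible, since $\prod_i x_{i,i+1}$ is invariant under rescaling. Twisted loop superalgebras themselves are classical [Se].

The simplification has two sources. First, we use the identity $(*)$ below as an identity of linear forms on all of $V$, so that it determines the algebras as well as the diagrams. Second, one relation (Lemma 4) excludes both branch points and mixed diagrams.

Several ingredients come from [SS] and are reproved here. These are the generators and the scalar consequences of $(*)$ (their §7), the first vanishing vector in Lemma 3 (their Lemma 8.3), the sign argument in Proposition 5(a) (their Lemma 9.1), and the use of reflections in §4.3. The superconformal realizations announced in [SS] and the Serre relations quoted there are separate results, which we do not treat.

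### 1.4. Two standard tools

Like [SS], we use Kac's theorem [K1]: *if the Kac–Moody Lie algebra of an indecomposable generalized Cartan matrix has finite growth, then the matrix is of finite or affine type.* Among these matrices, only $A_1^{(1)}$ has an edge with $a_{ij},a_{ji}\le-2$, and only $A_2^{(1)}$ contains a triangle [K3, §4.8].

**Lemma 1.** *Let $\mathfrak a$ be a graded Lie superalgebra generated by its local part, and let $\mathfrak b$ be minimal. A homomorphism of local parts that is bijective in degrees $\pm1$ extends to a homomorphism $\mathfrak a\to\mathfrak b$. In each nonzero degree the extension is surjective, and it is bijective if $\mathfrak a$ is also minimal.*

*Proof.* Let $\Gamma\subseteq\mathfrak a\oplus\mathfrak b$ be generated by the graph of the given map. By the Jacobi identity, its local part is that graph, and $\Gamma_k$ projects onto $\mathfrak a_k$ and $\mathfrak b_k$ for $k\neq0$. Suppose $(0,z)\in\Gamma_{\pm k}$ with $k\ge2$. Induction on $k$ gives $[z,\mathfrak b_{\mp1}]=0$, so $z=0$. Thus $\Gamma$ is a graph. If $\mathfrak a$ is minimal, the same argument applies to $(z,0)$. ∎

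## 2. The identity

Let $\mathfrak g$ be a QKM algebra. Fix a vertex and omit its index. By (KM3), $\mathfrak g_\alpha$ is an irreducible Clifford module for a form of rank $2$, so it has dimension $(1|1)$.

Take a homogeneous basis $e,E$, and put $\sigma=1$ if $e$ is even and $\sigma=-1$ if $e$ is odd. By (KM4), there are forms $x,y\in V^*$ and a basis $f,F$ of $\mathfrak g_{-\alpha}$, with the parities of $e,E$, such that for all $K\in V$
$$
\begin{aligned}
[K,e]&=x(K)E, & [K,E]&=y(K)e,\\
[K,f]&=-\sigma x(K)F, & [K,F]&=\sigma y(K)f.
\end{aligned}\tag{1}
$$
Hence $\alpha([K,L])=x(K)y(L)+y(K)x(L)$, and (KM3) says that $x,y$ are linearly independent.

Put $h=[e,f]$ and $c=[E,F]$. Expanding $[K,h]=0$ gives $[E,f]=[e,F]=:H$. Expanding $[K,[e,F]]$ gives
$$[K,H]=x(K)c+y(K)h.\tag{2}$$

To normalize, first take $e$ even. If $\alpha(h)\ne0$, rescale $f,F$ so that $\alpha(h)=2$, and call the vertex *even*. Otherwise exchange the roles of $e$ and $E$, so that $e$ is odd and $\alpha(c)=0$. Rescale so that $\alpha(h)\in\{0,1\}$, and call the vertex *odd*.

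Now restore the indices and put $b_{ij}=\alpha_j(c_i)$. Note that $x_{ij}=x_j(H_i)$ and $y_{ij}=y_j(H_i)$. Applying $\alpha_j$ to (2) at the vertex $i$ gives
$$\boxed{\,y_{ij}\,x_j+x_{ij}\,y_j=b_{ij}\,x_i+a_{ij}\,y_i\quad\text{in }V^*.\,}\tag{$*_{ij}$}$$

We may still multiply $E_i$ and $F_i$ by $\lambda_i\neq0$. This fixes $A$ and has the effect
$$y_i\mapsto\lambda_iy_i,\quad x_{ij}\mapsto\lambda_i\lambda_j^{-1}x_{ij},\quad y_{ij}\mapsto\lambda_i\lambda_jy_{ij},\quad b_{ij}\mapsto\lambda_i^2b_{ij}.\tag{3}$$

By (KM1), each string $S_{ij}=\bigoplus_{k\in\mathbb Z}\mathfrak g_{\alpha_j+k\alpha_i}$ is finite-dimensional. If $a_{ii}\ne0$, an $\mathfrak{sl}_2$-triple acts on it. This triple is $(e_i,h_i,f_i)$ for even $i$, and $([e_i,e_i],h_i,-\frac14[f_i,f_i])$ for odd $i$. For $j\ne i$ the space $\mathfrak g_{\alpha_j}$ then consists of lowest weight vectors, so $a_{ij}\in\mathbb Z_{\le0}$.

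**Lemma 2.**

(a) *$x_{ii}=a_{ii}$ and $y_{ii}=b_{ii}=0$.*

(b) *$b_{ij}=x_{ij}y_{ij}$, and this is zero if $i$ is odd.*

(c) *For $i\ne j$, we have $a_{ij}=0\iff x_{ij}=y_{ij}=0\iff a_{ji}=0$.*

*Proof.* (a) The identity $(*_{ii})$ gives $x_{ii}=a_{ii}$ and $y_{ii}=b_{ii}$. For odd $i$, $b_{ii}=0$ by definition. For even $i$, $\mathfrak{sl}_2$-theory gives $\mathfrak g_{2\alpha_i}=[e_i,\mathfrak g_{\alpha_i}]=\mathbb C[e_i,E_i]$, which is purely odd. So $[E_i,E_i]=0$, and applying $F_i$ gives $b_{ii}=0$.

(b) Evaluating $(*_{ij})$ at $H_i$ gives $2x_{ij}y_{ij}=a_{ii}b_{ij}$. This settles even $i$. For odd $i$, the scalar $b_{ij}$ by which $c_i$ acts on $S_{ij}$ is the commutator of the even operators $E_i$ and $F_i$. Taking the trace gives $b_{ij}=0$.

(c) By $(*_{ij})$, the condition $x_{ij}=y_{ij}=0$ is equivalent to $a_{ij}=b_{ij}=0$. It is therefore equivalent to $[\mathfrak h_i,\mathfrak g_{\alpha_j}]=0$, which is symmetric by (KM2). It remains to show that $a_{ij}=0$ implies $b_{ij}=0$ for even $i$. In that case $\mathfrak{sl}_2$-theory gives $\mathfrak g_{\alpha_j+\alpha_i}\cong\mathfrak g_{\alpha_j-\alpha_i}=0$, so $E_i$ and $F_i$ kill $\mathfrak g_{\alpha_j}$. ∎

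## 3. The diagrams

Let $ij$ be an edge and put $u=x_{ij}x_{ji}$. Evaluating $(*_{ij})$ at $H_j$ and $(*_{ji})$ at $H_i$ gives
$$(a_{jj}-u)\,y_{ij}=a_{ij}\,y_{ji},\qquad (a_{ii}-u)\,y_{ji}=a_{ji}\,y_{ij}.\tag{4}$$
So $y_{ij}$ and $y_{ji}$ vanish together. If they vanish, the edge is Y-coupled and $(*_{ij})$ reads
$$x_{ij}\,y_j=a_{ij}\,y_i.\tag{5}$$
If they do not, we call the edge *queer*, and (4) gives
$$(a_{ii}-u)(a_{jj}-u)=a_{ij}a_{ji}.\tag{6}$$

**Lemma 3.** *Both ends of a queer edge are even. Either $a_{ij}=a_{ji}=-1$ and $u=1$, or $a_{ij},a_{ji}\le-2$.*

*Proof.* We use twice that a finite-dimensional $\mathfrak{sl}_2$-module has no lowest weight vector of weight $1$.

Suppose first that $i$ is even and $a_{ij}=-1$. The vector $w=[E_i,E_j]+y_{ij}[e_i,e_j]$ has $h_i$-weight $1$, and
$$[f_i,w]=-[H_i,E_j]-y_{ij}[h_i,e_j]=0.$$
Hence $w=0$, and so
$$0=[w,f_j]=[E_i,H_j]+y_{ij}[e_i,h_j]=(y_{ji}-a_{ji}y_{ij})\,e_i .$$
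Comparing with (4) gives $u=1$. If $j$ is also even, (6) then gives $a_{ji}=-1$. It remains to exclude odd ends.

At an odd end $i$ we have $x_{ij}=0$ by Lemma 2(b). So if there is an odd end, then $u=0$, and (6) gives $0\neq a_{ij}a_{ji}=a_{ii}a_{jj}\le2$. Thus $a_{ij}$ and $a_{ji}$ are negative integers, and after relabelling $a_{ij}=-1$. By the previous paragraph $i$ is odd, so $a_{ii}=1$ and $x_{ij}=0$.

Put $G=[e_i,E_i]$. Then $[G,f_i]=2E_i$, so $G\ne0$ and $[G,[f_i,f_i]]=4H_i$. The vector $[G,e_j]$ has $h_i$-weight $1$. It is killed by $[f_i,f_i]$ because $[H_i,e_j]=0$, so it is zero. But $[[G,e_j],f_j]=-2a_{ji}G\ne0$, a contradiction. ∎

**Lemma 4.** *Suppose all vertices are even and $A$ is simply laced. If $j\ne k$ are neighbours of $i$, then $b_{ij}+b_{ik}=0$.*

*Proof.* Every edge has $u=1$, by Lemma 3 or by (5) used in both directions. So $y_{ji}=-y_{ij}$ by (4), and
$$x_{ji}\,b_{ij}=y_{ij}=-x_{ij}\,b_{ji}.\tag{7}$$
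Computing $[H_i,H_j]$ from (2) in two ways now gives
$$x_{ji}(c_i-b_{ij}h_i)=x_{ij}(c_j-b_{ji}h_j).\tag{8}$$
Apply $\alpha_k$. The left side becomes $x_{ji}d_i$, where $d_i=b_{ij}+b_{ik}$. If $jk$ is not an edge, the right side becomes $0$ and we are done.

Otherwise $i,j,k$ form a triangle. Define $d_j$ and $d_k$ in the same way. Then $x_{ji}d_i=x_{ij}d_j$, and likewise on the other two edges. If $d_i\ne0$, all three of $d_i,d_j,d_k$ are nonzero, and (7) gives
$$\frac{b_{ij}}{d_i}+\frac{b_{ji}}{d_j}=0 .$$
Summing over the three edges gives $3=0$, a contradiction. ∎

**Proposition 5.** *Let $\mathfrak g$ be indecomposable, with a queer edge.*

(a) *If some edge is X-coupled, then $A$ has type $A_1^{(1)}$.*

(b) *If $\mathfrak g$ has finite growth, then either $A$ has type $A_1^{(1)}$, or the diagram is a simply laced path or cycle with all edges uncoupled.*

*Proof.* Suppose $ij$ is queer and $ik$ is Y-coupled. Evaluating (5) for $ik$ at $H_j$ gives $x_{ik}y_{jk}=a_{ik}y_{ji}\ne0$, so $jk$ is a queer edge. By connectedness every vertex lies on a queer edge, and hence every Y-coupled edge lies in a triangle. All vertices are even by Lemma 3, so $A$ is a generalized Cartan matrix.

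(a) An X-coupled edge $ij$ is queer by Lemma 2(c), and has $u=0$. By (6) and Lemma 3, $a_{ij}=a_{ji}=-2$, so $y_{ji}=-y_{ij}$ by (4). By (2), $y_{ij}h_j=[H_i,H_j]=y_{ji}h_i$, so $h_i+h_j=0$. For any other vertex $k$, the nonpositive numbers $a_{ik}$ and $a_{jk}$ have sum zero, so both vanish. Hence $n=2$.

(b) By Lemma 1, the subalgebra generated by $\mathfrak t$ and the $e_i,f_i$ maps onto the Kac–Moody algebra of $A$ modulo its centre. So $A$ is of finite or affine type. Suppose it is not $A_1^{(1)}$. Then the queer edges are simple by Lemma 3, and a Y-coupled edge can occur only in $A_2^{(1)}$. Thus $A$ is simply laced.

Now $u=1$ on every edge. So no edge is X-coupled, and $ij$ is queer exactly when $b_{ij}\ne0$. By Lemma 4, every edge that meets a queer edge is queer, so all edges are. No vertex has three neighbours, because three nonzero numbers cannot have all pairwise sums zero. ∎

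This proves the trichotomy and the lists of diagrams in the Theorem.

## 4. The algebras

**Lemma 6.** *Let $\mathfrak m$ be a minimal algebra whose local part is a Cartan datum with bases as in (1). Suppose it has the same parities and the same numbers $a_{ij},b_{ij},x_{ij},y_{ij}$ as $\mathfrak g$. Suppose also that, for each $K\in V$, some odd element of $\mathfrak m_0$ gives the same values of all $x_i,y_i$. Then $\mathfrak g$ is modelled on $\mathfrak m$.*

*Proof.* Match the generators. Send each element of $\mathfrak h$ to the unique element of $\mathfrak m_0/J(\mathfrak m)$ that acts on them in the same way. For elements of $\mathfrak t$, it exists because the simple roots are independent. This sends $h_i,c_i,H_i$ to their namesakes, so it is a homomorphism of local parts with kernel $J(\mathfrak g)$. Apply Lemma 1. ∎

To prove that a case occurs, it suffices to check (KM1)–(KM4). Indeed, adjoin to $\mathfrak h$ odd central vectors $z_1,\dots,z_n$ that act as zero, and replace the bracket value $H_i$ by $H_i+z_i$. Then (KM5) holds, and by Lemma 1 the root spaces are unchanged.

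### 4.1. Y-coupled algebras

By (5) and connectedness, all the forms $y_i$ are proportional. Use (3) to make them equal. Then $x_{ij}=a_{ij}$ and $y_{ij}=b_{ij}=0$.

Let $\xi$ be odd with $\xi^2=0$, and put
$$T\mathfrak s=(\mathbb C[\xi]\otimes\mathfrak s)\rtimes\mathbb C\partial_\xi .$$
(The version in [SS] has extra central elements, which lie in $J$.) This algebra is minimal because $\mathfrak s$ is.

Take the Chevalley generators $e_i,f_i$ of $\mathfrak s$, and put $E_i=\xi e_i$ and $F_i=\sigma_i\xi f_i$. Then $H_i=\xi h_i$ and $c_i=0$. For $v$ in the Cartan subalgebra of $\mathfrak s$ and $\eta\in\mathbb C$, the element $\xi v+\eta\partial_\xi$ satisfies (1) with $x_i=\alpha_i(v)$ and $y_i=\eta$. The values $\alpha_i(v)$ and $\eta$ are arbitrary, so Lemma 6 proves (Y).

### 4.2. Paths and cycles

Number the vertices consecutively, modulo $n$ on a cycle. By Lemma 4 and (3), we can arrange $b_{i,i\pm1}=\pm1$. Then (7) and $u=1$ give signs $\varepsilon_i$ with
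$$x_{i,i+1}=x_{i+1,i}=y_{i,i+1}=-y_{i+1,i}=-\varepsilon_i .$$
Rescaling by $\lambda_i=\pm1$ makes $\varepsilon_i=1$ for $i<n$. On a cycle one sign $\varepsilon=\varepsilon_n$ remains. On a path we set $\varepsilon_n=1$.

The identity $(*_{i,i+1})$ now reads $\varepsilon_i(x_{i+1}+y_{i+1})=y_i-x_i$. So there are forms $k_1,\dots,k_{n+1}\in V^*$, with $k_{n+1}=k_1$ on a cycle, such that
$$x_i=k_i-\varepsilon_ik_{i+1},\qquad y_i=k_i+\varepsilon_ik_{i+1}.\tag{9}$$

We realize these formulas by matrices. Let $\theta$ be odd with $\theta^2=1$, and write $M_{ab}$ for the matrix units.

- For a path, use $\mathfrak q(n+1)=\mathfrak{gl}_{n+1}(\mathbb C[\theta])$, with $e_i=M_{i,i+1}$ and $f_i=M_{i+1,i}$.
- For a cycle, use $\mathfrak{gl}_n(R)$, where $R$ is generated by $\theta$ and an even invertible $t$ with $t\theta=\varepsilon\theta t$. Take the same $e_i,f_i$ for $i<n$, together with $e_n=tM_{n1}$ and $f_n=t^{-1}M_{1n}$.

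In both cases put $E_i=\theta e_i$ and $F_i=f_i\theta$. Then $K=\theta\operatorname{diag}(k_1,k_2,\dots)$ satisfies (1) with the forms (9), and
$$H_i=\theta(M_{ii}-\varepsilon_iM_{i+1,i+1}).$$
This gives the required $x_{ij},y_{ij}$, and hence the required $a_{ij},b_{ij}$ by $(*)$. Conditions (KM2)–(KM4) follow from these formulas. Condition (KM1) holds because $(\operatorname{ad}\mathfrak g_{\pm\alpha_i})^3=0$.

The centre $Z$ of $\mathfrak{gl}_n(R)$ is purely even. It consists of the scalar matrices over $\mathbb C[t^{\pm1}]$ if $\varepsilon=1$, and over $\mathbb C[t^{\pm2}]$ if $\varepsilon=-1$. Let $d=t\partial_t$. For $n\ge2$, define
$$L_n^\varepsilon\subseteq(\mathfrak{gl}_n(R)/Z)\rtimes\mathbb Cd$$
as the subalgebra generated by $d$, the diagonal matrices over $\mathbb C[\theta]$, and the $e_i,f_i$.

*Minimality.* This is clear for $\mathfrak q(n+1)$. For $L_n^\varepsilon$, it suffices to test (M) on a nonzero homogeneous weight vector $z$ of positive height, since the negative case is symmetric.

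- Suppose $z=rM_{ab}$ with $a\ne b$. Both $[f_a,z]$ and $[F_a,z]$ have a nonzero $(a+1,b)$ entry. One of them is odd, so it is not in $Z$.
- Suppose $z$ is diagonal. Its brackets with the $f_a,F_a$ are off-diagonal, so they lie in $Z$ only if they vanish. In that case $z$ is a scalar matrix that supercommutes with $\theta$ and $t$, so $z\in Z$.

By Lemma 6, $\mathfrak g$ is modelled on $\mathfrak q(n+1)$ or on $L_n^\varepsilon$.

*The loop algebras.* The $e_i,f_i$ generate $\mathfrak{sl}_n[t^{\pm1}]$, and brackets with $\theta M_{aa}$ then give all off-diagonal matrices. These generate the matrices with trace in the supercommutator space $[R,R]$. Thus $L_n^\varepsilon$ is infinite-dimensional with graded pieces of bounded dimension, so it has Gelfand–Kirillov dimension $1$.

If $\varepsilon=1$, then $[R,R]=\mathbb C[t^{\pm1}]$, and modulo $Z$ we obtain $\mathfrak{psq}(n)[t^{\pm1}]$. If $\varepsilon=-1$, then $[R,R]$ is spanned by all $t^{2k}$ and $\theta t^k$. The substitution
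$$\theta=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad t=\begin{pmatrix}s&0\\0&-s\end{pmatrix}$$
then gives the twisted loop algebra of $\mathfrak{psl}(n|n)$, with loop variable $s$. The two cases are distinct: the root $\sum\alpha_i$ has multiplicity $(n-1|n-1)$ in $L_n^+$ and $(n-1|n)$ in $L_n^-$.

*The centres.* Lemma 1 also gives the finer descriptions in [SS, §11].

On a path, (8) reads $c_i-h_i=c_{i+1}+h_{i+1}$. These relations span all linear relations among the $h_i,c_i,H_i$ in $\mathfrak{sq}(n+1)$. So there is a homomorphism $\mathfrak{sq}(n+1)\to\mathfrak g$, bijective on root spaces, whose kernel lies in the scalars. Since $\mathfrak t$ is spanned by the $h_i$ and central elements, $[\mathfrak g,\mathfrak g]$ is a trivial central extension of $\mathfrak{sq}(n+1)$ or $\mathfrak{psq}(n+1)$.

On a cycle with $\varepsilon=1$, let $\mathfrak g'$ be generated by $\mathfrak t$ and $\mathfrak g_{\pm1}$. The $H_i$ are independent by (2) and (KM5). So $\mathfrak g'/(J(\mathfrak g)\cap\mathfrak t)$ has the same local part as the affinization $\mathfrak{psq}(n)[t^{\pm1}]\oplus\mathbb Cd\oplus\mathbb C\kappa$ defined by the odd trace form, in which $\kappa=\sum H_i$ is odd and central. Both algebras are minimal, so they are isomorphic.

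### 4.3. Type $A_1^{(1)}$

Suppose the edge is queer. By (6), $u$ is $0$ or $4$. By (4), $y_{21}=-y_{12}$ if $u=0$, and $y_{21}=y_{12}$ if $u=4$. Rescaling by (3), and exchanging the vertices if necessary, leaves the three rows below. The middle column is the solution of $(*_{12})$ and $(*_{21})$.

| $(x_{12},x_{21},y_{12},y_{21})$ | $(x_2,y_2)$ | Model |
|---|---|---|
| $(0,0,-2,2)$ | $(y_1,\,-x_1)$ | $L_2^-$ |
| $(2,0,-2,2)$ | $(x_1+y_1,\,-x_1)$ | $\mathfrak q^-_{(2,2)}$ |
| $(2,2,2,2)$ | $(x_1,\,x_1-y_1)$ | $\mathfrak q^+_{(2,2)}$ |

Since $x_1,y_1$ are independent, Lemma 6 shows that any two algebras in the same row are modelled on each other. By (9), $L_2^-$ belongs to the first row, which proves (X). The other two rows are the parameters that define $\mathfrak q^\pm_{(2,2)}$ in [SS, §11.3]. It remains to show that they occur and to compute their growth.

Let $V=\mathbb C^2$, and choose any bases $(x_i,y_i)$ of $V^*$ for $1\le i\le n$. Let $\mathfrak t=\mathbb C^n$ with coordinates $\alpha_i$. Define the bracket on $V$ and the vectors $H_i\in V$ by
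$$\alpha_i([K,K])=2x_i(K)y_i(K),\qquad x_i(H_i)=2,\qquad y_i(H_i)=0 .$$
Define $h_i,c_i$ by (2), and define the modules by (1) with $e_i$ even. The brackets $[e_i,f_i]=h_i$, $[E_i,F_i]=c_i$ and $[E_i,f_i]=[e_i,F_i]=H_i$ are equivariant by (1) and (2). We obtain a Cartan datum satisfying (KM3) and (KM4). The identity $(*)$ computes its Cartan matrix, and gives $a_{ii}=2$ and $b_{ii}=0$.

**Lemma 7.** *If all $a_{ij}$ with $i\ne j$ are integers $\le-2$, then this datum satisfies (KM1) and (KM2).*

*Proof.* Condition (KM2) is vacuous. Write $e,E,f,F$ for the generators at $i$, acting by $\operatorname{ad}$. The vector $[E,E]$ is killed by $f$ and $F$ because $y_{ii}=b_{ii}=0$, so it is zero by (M). Applying $V$ gives $[e,E]=0$. Thus $\mathfrak g_{k\alpha_i}=0$ for $k\ge2$, and likewise for $k\le-2$.

Let $j\ne i$, $m=-a_{ij}$, $v\in\mathfrak g_{\alpha_j}$ and $z=e^{m+1}v$. The usual $\mathfrak{sl}_2$ formula gives $fz=0$. Since $[f,F]=[F,F]=0$, both $f$ and $F$ kill $Fz$. The other negative generators kill $Fz$ and $z$ for weight reasons, because $m\alpha_i$ and $(m+1)\alpha_i$ are not roots. So (M) gives first $Fz=0$ and then $z=0$.

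As $eE=Ee$ and $E^2=0$, it follows that $(\operatorname{ad}\mathfrak g_{\alpha_i})^{m+2}\mathfrak g_{\alpha_j}=0$. The negative side is symmetric, and the remaining cases of (KM1) are immediate. ∎

For the bases in the last two rows of the table, $(*)$ gives $a_{12}=a_{21}=-2$. So both rows occur.

In these two algebras $e_i$ and $f_i$ act locally nilpotently, so the simple reflections preserve root multiplicities. Let $m_1\alpha_1+m_2\alpha_2$ be a positive nonsimple root with $m_1\ne m_2$. It is not a multiple of a simple root. So one reflection takes it to a positive root of smaller height with the same value of $|m_1-m_2|$. By induction it is conjugate to a simple root. Hence $|m_1-m_2|=1$ and its multiplicity is $(1|1)$. The same holds for negative roots.

Every other root has the form $k\delta$, with $\delta=\alpha_1+\alpha_2$ and $k\ne0$. On the $\alpha_1$-string through $k\delta$, we have $E_1^2=0$ and $E_1F_1+F_1E_1=kb_{12}\ne0$. So $E_1$ gives an exact sequence
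$$0\to\mathfrak g_{k\delta-\alpha_1}\to\mathfrak g_{k\delta}\to\mathfrak g_{k\delta+\alpha_1}\to0 .$$
Thus $k\delta$ has multiplicity $(2|2)$, and the Gelfand–Kirillov dimension is $1$. This completes the proof of the Theorem. ∎

## 5. The growth hypothesis is necessary

Let $p,q$ be coordinates on $\mathbb C^2$. Apply the construction of §4.3 to either of the following triples of bases $(x_i,y_i)$:
$$
\begin{array}{lll}
\text{(i)}&(p,q),\ (p,p-q),\ (q-p,q), & H_1,H_2,H_3=(2,0),\ (2,2),\ (-2,0);\\
\text{(ii)}&(p,q),\ (p-q,p),\ (q,q-p), & H_1,H_2,H_3=(2,0),\ (0,-2),\ (2,2).
\end{array}
$$
In both cases $(*)$ gives $a_{ij}=-2$ for all $i\ne j$. So Lemma 7 yields QKM algebras whose diagram is a triangle.

In (i), the edge $13$ is Y-coupled and the other two edges are uncoupled. The trichotomy therefore fails without finite growth.

In (ii), all three edges are uncoupled. This answers negatively the question in [SS, §10.1], which asks whether every connected uncoupled diagram is a simply laced path, a simply laced cycle, or a single edge.
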